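\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\renewcommand{\subset}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PM}{\mathcal{P}}
\newcommand{\CM}{\mathcal{C}}
\newcommand{\Reg}[1]{\ensuremath{\mathrm{Reg}(#1)}}
\newcommand{\ExpM}[1]{\ensuremath{\mathrm{Exp}_1(#1)}}
\newcommand{\ExpL}[1]{\ensuremath{\mathrm{Exp}_2(#1)}}
\newcommand{\Def}[1]{\ensuremath{\mathrm{Def}(#1)}}

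\title[Independent sets in regular $k$-partite $k$-graphs]{A Short Proof of the Asymptotic Formula for Independent Sets in Regular $k$-Partite $k$-Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arras, Garbe, and Joos showed that the number of independent sets in a regular $k$-partite $k$-uniform hypergraph with good expansion and at least logarithmic degree is asymptotically determined by the first few orders of a cluster expansion. Their proof rests on the Koteck\'y--Preiss theorem, whose hypothesis they check separately for small, medium, and large polymers.

We give a short, self-contained proof. One inequality for the polymer weights and one induction show that a certain polynomial has no zeros in a large disc, and the formula follows by factorising this polynomial. The argument needs less expansion than the original and gives a polynomially small relative error.
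\end{abstract}

\maketitle

\section{Introduction}

In 1983, Korshunov and Sapozhenko~\cite{KS83} proved that the $d$-dimensional hypercube has $(2\sqrt e+o(1))2^{2^{d-1}}$ independent sets. The picture behind their formula has guided the subject ever since. A typical independent set lies in one side of the bipartition except for a few \emph{defect vertices}, and the task is to account for these defects.

Sapozhenko's graph containers~\cite{Sap89} serve to rule out large defects, and the polymer models of statistical physics describe the remaining ones. Jenssen and Perkins~\cite{JP20} combined the two to refine the count for the hypercube, and related results are known for even tori~\cite{JK23} and for bipartite expanders~\cite{CEGK25,JKP20,JPP23}. The usual route is to verify the condition of Koteck\'y and Preiss~\cite{KP86}, which makes the \emph{cluster expansion} of the polymer model converge and bounds its tail.

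Arras, Garbe, and Joos~\cite{AGJ24} carried out this programme for regular $k$-partite $k$-uniform hypergraphs. They verify the Koteck\'y--Preiss condition by different estimates in three ranges of polymer orders. They then discard the clusters of moderate size by counting them, and the larger ones by the tail bound. We are not aware of another proof of their theorem. The purpose of this paper is to give one that requires neither the Koteck\'y--Preiss theorem nor these case distinctions.

We need some terminology. A \emph{$k$-partite $k$-graph} $G$ is a hypergraph whose vertices are divided into $k$ \emph{classes} so that each edge consists of one vertex from each class. It is \emph{$r$-regular} if all degrees equal $r$, and \emph{linear} if no two vertices lie in more than one edge. We write $\II(G)$ for the family of \emph{independent} sets, the vertex sets that contain no edge. For a vertex set $S$, let $N(S)$ consist of the vertices outside $S$ that share an edge with a vertex of $S$. Finally, put $\gamma_k\coloneqq(1-2^{1-k})^{-1}$, so that $1<\gamma_k\leq 2$.

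\begin{definition}\label{def:properties}
Let $G$ be an $r$-regular $k$-partite $k$-graph whose classes have order $n$. We consider the following conditions, in which $S$ ranges over the subsets of a single, arbitrary class.

\smallskip
\begin{tabular}{ll}
\Reg{t}: & $\gamma_k^{rt}\geq n$.\\
\ExpM{\alpha,s}: & $\abs{N(S)}\geq(k-1-\alpha)r\abs S$ whenever $\abs S\leq s$.\\
\ExpL{\beta}: & $\abs{N(S)}\geq(k-2+\beta)r\abs S$ whenever $\abs S\leq\beta n/r$.\\
\Def{b}: & Each independent set meets some class in at most $b$ vertices.
\end{tabular}
\end{definition}

These are the conditions of~\cite{AGJ24}, where $s=r$. For us, a constant $s$ will do. The general result is Theorem~\ref{thm:main}. Its simplest case is the following version of~\cite[Theorem~1.2]{AGJ24}.

\begin{theorem}\label{thm:linear}
Fix $k\geq2$, $0<\alpha<\frac12$, $\beta>0$, and a function $b(n)=o(n)$. If $G$ is a linear $r$-regular $k$-partite $k$-graph with classes of order $n$ that satisfies \Reg{1}, \ExpM{\alpha,2}, \ExpL{\beta}, and \Def{b(n)}, then, as $n\to\infty$,
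\[
\abs{\II(G)}=(1+o(1))\,k\,2^{(k-1)n}\exp\big(n\gamma_k^{-r}\big).
\]
\end{theorem}

Two observations make the proof short. The first concerns the bound on polymer weights through matchings, an idea from~\cite[Lemmas~5.2 and~5.3]{AGJ24}. There it loses a factor of $k-1$ in the exponent and is used only for polymers of order at least $r$. Without this loss, it covers all orders at once (Lemma~\ref{lem:weights}). The second is to turn the partition function into a polynomial by giving a polymer $S$ the factor $z^{\min\{\abs S,t+1\}}$ in place of the customary $z^{\abs S}$. The cap does not affect the first $t$ Taylor coefficients of the logarithm. It does, however, let us handle large polymers together with small ones, on a disc so large that all later coefficients are negligible.

The other ingredients are known, and we include their brief proofs. The polymer model and the reduction to it come from~\cite{AGJ24}. Truncating the logarithm of a zero-free polynomial is Barvinok's method~\cite{Bar16} (see also~\cite{PR17}), which Helmuth, Perkins, and Regts~\cite{HPR20} applied to polymer models. The induction that excludes zeros is a crude form of Dobrushin's~\cite{Dob96}, run over vertices as in the proof of the Gruber--Kunz criterion~\cite{GK71} by Bissacot, Fern\'andez, and Procacci~\cite[Section~3]{BFP10}.

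Section~\ref{sec:statement} states the main theorem and derives Theorem~\ref{thm:linear} from it, and Section~\ref{sec:tools} provides the tools. The main theorem is proved in Section~\ref{sec:proof}, apart from the absence of zeros (Lemma~\ref{lem:zerofree}), which is established in Section~\ref{sec:zerofree}.

\section{Statement of the main theorem}\label{sec:statement}

\subsection{Cluster expansion}
We keep the notation of~\cite{AGJ24}. A \emph{polymer model} is a finite family $\PM$ of non-empty sets, the \emph{polymers}, with weights $w(S)\geq0$ and a symmetric \emph{compatibility} relation under which no polymer is compatible with itself. Its \emph{partition function} is $\sum_{\mathcal S}\prod_{S\in\mathcal S}w(S)$, summed over all \emph{compatible sets} $\mathcal S\subset\PM$, that is, all sets of pairwise compatible polymers, including the empty one.

For $\Gamma=(S_1,\dots,S_\ell)\in\PM^\ell$, let $H_\Gamma$ be the graph on $[\ell]\coloneqq\{1,\dots,\ell\}$ in which distinct $i$ and $j$ are adjacent when $S_i$ and $S_j$ are incompatible. If $\ell\geq1$ and $H_\Gamma$ is connected, then $\Gamma$ is a \emph{cluster}. Its \emph{size} and \emph{weight} are
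\[
\norm\Gamma\coloneqq\sum_{i=1}^\ell\abs{S_i}
\qquad\text{and}\qquad
w(\Gamma)\coloneqq\frac1{\ell!}\sum_{\substack{F\subset E(H_\Gamma)\\([\ell],F)\text{ connected}}}(-1)^{\abs F}\prod_{i=1}^\ell w(S_i).
\]

\subsection{Polymer model}
Let $Z$ be a class of $G$. The \emph{link graph} $L(T)$ of a set $T\subset Z$ is the $(k-1)$-graph on $N(T)$ whose edges are the sets $e\setminus T$ for the edges $e$ of $G$ that meet $T$. Put
\[
w(T)\coloneqq\abs{\II(L(T))}\cdot2^{-\abs{N(T)}}.
\]
Let $Z_2$ be the graph on $Z$ that joins distinct vertices $u,v$ when $N(\{u\})\cap N(\{v\})\neq\emptyset$. A non-empty set is \emph{$2$-linked} if it induces a connected subgraph of $Z_2$. The \emph{components} of $T$ are its maximal $2$-linked subsets.

For $h\in\NN$, let $\PM_{Z,h}$ be the family of $2$-linked subsets of $Z$ of order at most $h$. We give these polymers the weights $w$ and declare $S$ and $S'$ compatible when $N(S)\cap N(S')=\emptyset$. The partition function of this model is denoted by $\Xi_{Z,h}$, and its set of clusters by $\CM_{Z,h}$.

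\subsection{Main theorem}
Here and below, $x\pm y$ stands for a real number in $[x-y,x+y]$.

\begin{theorem}\label{thm:main}
Fix integers $k\geq2$ and $t\geq1$, reals $0<\alpha<\frac1{t+1}$ and $\beta>0$, and a function $b(n)=o(n)$. There are $\delta>0$ and $n_0\in\NN$ with the following property.

Suppose that $G$ is an $r$-regular $k$-partite $k$-graph whose set $\mathcal Z$ of classes consists of sets of order $n\geq n_0$, and that \Reg{t}, \ExpM{\alpha,t+1}, \ExpL{\beta}, and \Def{b(n)} hold. Then
\[
\abs{\II(G)}=(1\pm n^{-\delta})\,2^{(k-1)n}\sum_{Z\in\mathcal Z}\exp\Bigg(\sum_{m=1}^t\sum_{\substack{\Gamma\in\CM_{Z,t}\\\norm\Gamma=m}}w(\Gamma)\Bigg).
\]
\end{theorem}

The main theorem of Arras, Garbe, and Joos~\cite[Theorem~2.1]{AGJ24} is the same formula for $k\geq3$, with an arbitrary fixed $\rho>0$ in place of $n^{-\delta}$. Instead of \ExpM{\alpha,t+1}, it assumes \ExpM{\alpha_{k,t},r} for an explicit positive constant
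\[
\alpha_{k,t}\leq\frac{\log_2\gamma_k}{2e^{2t}}<\frac1{t+1}.
\]
As \Reg{t} forces $r\geq t+1$ for large $n$, Theorem~\ref{thm:main} contains their result in full.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Apply Theorem~\ref{thm:main} with $t=1$. For each class $Z$, the clusters of size $1$ are the $n$ vectors $(\{v\})$ with $v\in Z$. By linearity, $L(\{v\})$ consists of $r$ disjoint edges, so each of these clusters has weight $\gamma_k^{-r}$.
\end{proof}

\section{Tools and notation}\label{sec:tools}

From now on, $G$ satisfies the hypotheses of Theorem~\ref{thm:main}, $Z$ is any of its classes, and $\gamma\coloneqq\gamma_k$. We take $n$ to be large in terms of $k$, $t$, $\alpha$, $\beta$, and the function $b$. By \Reg{t}, the degree $r$ is then large as well. All asymptotic estimates are uniform in $G$.

Decreasing $\beta$ weakens \ExpL{\beta}. Since $1-\alpha>\frac t{t+1}$, we may therefore assume that
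\begin{equation}\label{eq:sigma}
\beta\leq1-\alpha
\qquad\text{and}\qquad
\sigma\coloneqq(1-\alpha)(1-\beta)>\frac t{t+1}.
\end{equation}
We set
\[
h\coloneqq\max\{t,\lfloor\beta n/r\rfloor\}
\qquad\text{and}\qquad
\Delta\coloneqq(k-1)r^2,
\]
and note that $rh\geq\beta n/2$. Unless stated otherwise, polymers are members of $\PM_{Z,h}$.

\subsection{Expansion properties}
Because $\beta\leq1-\alpha$, the two expansion conditions together give
\begin{equation}\label{eq:expansion}
\abs{N(S)}\geq(k-2+\beta)r\abs S\qquad\text{for all $S\subset Z$ with $\abs S\leq h$.}
\end{equation}
Let $X$ be a uniformly random subset of $V(G)\setminus Z$. For $T\subset Z$, the set $T\cup X$ is independent exactly when $X$ contains no edge of $L(T)$. Hence
\begin{equation}\label{eq:probability}
w(T)=\mathbb P[T\cup X\in\II(G)].
\end{equation}
In particular, $w(T)\leq w(T')$ whenever $T'\subset T$.

\begin{lemma}\label{lem:weights}
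Every $T\subset Z$ satisfies $w(T)\leq\gamma^{(k-2)r\abs T-\abs{N(T)}}$. Consequently,
\begin{equation}\label{eq:weights}
w(T)\leq\gamma^{-(1-\alpha)r\min\{\abs T,t+1\}}
\qquad\text{and}\qquad
w(T)\leq\gamma^{-\beta r\min\{\abs T,h\}}.
\end{equation}
\end{lemma}

\begin{proof}
Take a maximal matching in $L(T)$, say with $m$ edges. There are at most $r\abs T-m$ other edges, and each of them has at most $k-2$ vertices outside the matching. As the edges of $L(T)$ cover $N(T)$,
\[
\abs{N(T)}\leq(k-1)m+(k-2)(r\abs T-m)=m+(k-2)r\abs T.
\]
The probability that $X$ contains none of the $m$ disjoint edges is $\gamma^{-m}$. Thus $w(T)\leq\gamma^{-m}$, which proves the first assertion. For~\eqref{eq:weights}, apply it to subsets of $T$ of orders $\min\{\abs T,t+1\}$ and $\min\{\abs T,h\}$, using \ExpM{\alpha,t+1} and~\eqref{eq:expansion}, respectively.
\end{proof}

\subsection{2-linkedness}
For $S\subset Z$, let $S^+$ consist of $S$ and its neighbours in $Z_2$. A polymer is compatible with a polymer $S$ if and only if it avoids $S^+$. In particular, compatible polymers are disjoint. We call $T\subset Z$ \emph{admissible} if all its components have order at most $h$.

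\begin{lemma}\label{lem:linked}
The following statements hold.
\begin{enumerate}[\upshape(a)]
\item $\abs{S^+}\leq\Delta\abs S$ for every $S\subset Z$.
\item Each $v\in Z$ lies in at most $\Delta^{2s}$ polymers of order $s$.
\item $\Xi_{Z,h}=\sum_{T\text{ admissible}}w(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every vertex of $S^+$ shares an edge with a vertex of $N(S)$, so $\abs{S^+}\leq r\abs{N(S)}\leq\Delta\abs S$. In particular, $Z_2$ has maximum degree at most $\Delta$. Walking around a spanning tree shows that a polymer of order $s$ containing $v$ is the vertex set of a walk of length $2s-2$ in $Z_2$ that starts at $v$. This gives~(b).

Taking components is a bijection from admissible sets to compatible sets of polymers. The components of $T$ have disjoint neighbourhoods, so their events in~\eqref{eq:probability} are independent. Hence $w(T)$ is the product of the weights of the components, and~(c) follows.
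\end{proof}

\subsection{Logarithms of polynomials}
The first lemma is Mayer's classical identity; compare~\cite[Proposition~5.3]{FV17}. We need it only for formal power series, so convergence plays no role.

\begin{lemma}\label{lem:mayer}
In a polymer model, assign a positive integer $d(S)$ to each polymer $S$, and let $d(\Gamma)\coloneqq\sum_id(S_i)$ for $\Gamma=(S_1,\dots,S_\ell)$. Then, as formal power series in $z$,
\[
\sum_{\mathcal S\text{ compatible}}\ \prod_{S\in\mathcal S}w(S)z^{d(S)}
=\exp\Bigg(\sum_{\Gamma\text{ cluster}}w(\Gamma)z^{d(\Gamma)}\Bigg).
\]
\end{lemma}

\begin{proof}
The sum $\sum_{F\subset E(H_\Gamma)}(-1)^{\abs F}$ equals $1$ if $\Gamma$ lists a compatible set without repetition, and $0$ otherwise. The left-hand side is therefore
\[
\sum_{\ell\geq0}\frac1{\ell!}\sum_{\Gamma\in\PM^\ell}\ \sum_{F\subset E(H_\Gamma)}(-1)^{\abs F}\prod_{i=1}^\ell w(S_i)z^{d(S_i)}.
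\]
Let $g_\ell$ be the part of the inner double sum in which $([\ell],F)$ is connected. The terms in which the components of $([\ell],F)$ are prescribed sets of orders $\ell_1,\dots,\ell_j$ add up to $g_{\ell_1}\cdots g_{\ell_j}$. There are $\ell!/(\ell_1!\cdots\ell_j!)$ ordered partitions of $[\ell]$ with these block orders, and every partition into $j$ blocks has $j!$ orderings. So the total is $\sum_{j\geq0}\frac1{j!}\big(\sum_{\ell\geq1}g_\ell/\ell!\big)^j$, which is the right-hand side.
\end{proof}

The second lemma is the estimate behind Barvinok's method~\cite{Bar16}.

\begin{lemma}\label{lem:taylor}
Let $R\geq2$, and let $p$ be a real polynomial of degree at most $n$ with $p(0)=1$ and no complex zero in the disc $\abs z\leq R$. If $\sum_{m\geq1}c_mz^m$ is the formal logarithm of $p$, then
\[
p(1)=\exp\big(c_1+\dots+c_t\pm nR^{-(t+1)}\big).
\]
\end{lemma}

\begin{proof}
Write $p(z)=\prod_{i=1}^n(1-\lambda_iz)$ with $\abs{\lambda_i}\leq1/R$. Expanding each $\log(1-\lambda_iz)$ shows that $c_m=-\frac1m\sum_i\lambda_i^m$ and $p(1)=\exp(\sum_{m\geq1}c_m)$. The $c_m$ are real because $p$ is, and $\sum_{m>t}\abs{c_m}\leq\frac n2\sum_{m>t}R^{-m}\leq nR^{-(t+1)}$.
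\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first pass from independent sets to partition functions, as in~\cite[Lemma~4.2]{AGJ24}. Sets with a component of order greater than $h$ are discarded at this stage.

\begin{lemma}\label{lem:reduction}
There is a constant $c>0$ such that $\abs{\II(G)}=2^{(k-1)n}\big(\sum_{Z\in\mathcal Z}\Xi_{Z,h}\pm e^{-cn}\big)$.
\end{lemma}

\begin{proof}
Let $b'\coloneqq\max\{b(n),(k-1)n/(\beta r)\}$, which is $o(n)$ by \Reg{t}. The number $B$ of subsets of a class with at most $b'$ elements satisfies $B\leq(en/b')^{b'}=e^{o(n)}$.

By \Def{b(n)}, the families $\II_Z\coloneqq\{I\in\II(G)\colon\abs{I\cap Z}\leq b'\}$ cover $\II(G)$. Any two of them have at most $B^22^{(k-2)n}$ members in common. With~\eqref{eq:probability}, this gives
\[
2^{-(k-1)n}\abs{\II(G)}=\sum_{Z\in\mathcal Z}\ \sum_{T\subset Z,\ \abs T\leq b'}w(T)\pm k^2B^22^{-n}.
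\]
If $T$ is admissible, then summing~\eqref{eq:expansion} over its components yields $\beta r\abs T\leq\abs{N(T)}\leq(k-1)n$, and so $\abs T\leq b'$. If $T$ is not admissible, then $\abs T>h$, and so $w(T)\leq\gamma^{-\beta rh}\leq\gamma^{-\beta^2n/2}$ by~\eqref{eq:weights}. By Lemma~\ref{lem:linked}(c), the inner sum thus equals $\Xi_{Z,h}\pm B\gamma^{-\beta^2n/2}$. Both errors are exponentially small, since $B=e^{o(n)}$.
\end{proof}

Now let $d(S)\coloneqq\min\{\abs S,t+1\}$ and define
\[
p_Z(z)\coloneqq\sum_{\substack{\mathcal S\subset\PM_{Z,h}\\\mathcal S\text{ compatible}}}\ \prod_{S\in\mathcal S}w(S)z^{d(S)}.
\]
Then $p_Z(0)=1$ and $p_Z(1)=\Xi_{Z,h}\geq1$. The degree of $p_Z$ is at most $n$, because compatible polymers are disjoint. The next lemma is proved in Section~\ref{sec:zerofree}.

\begin{lemma}\label{lem:zerofree}
The polynomial $p_Z$ has no zero in the disc $\abs z\leq R$, where $R\coloneqq\gamma^{\sigma r}$.
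\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:mayer}, the $m$th coefficient of the formal logarithm of $p_Z$ is the total weight of the clusters $\Gamma\in\CM_{Z,h}$ with $d(\Gamma)=m$. For $m\leq t$, these are precisely the clusters in $\CM_{Z,t}$ of size $m$. Indeed, $h\geq t$, and a polymer $S$ has $d(S)=\abs S$ if $\abs S\leq t$ and $d(S)>t$ otherwise. Lemmas~\ref{lem:zerofree} and~\ref{lem:taylor} therefore give
\begin{equation}\label{eq:truncation}
\Xi_{Z,h}=p_Z(1)=\exp\Bigg(\sum_{m=1}^t\sum_{\substack{\Gamma\in\CM_{Z,t}\\\norm\Gamma=m}}w(\Gamma)\pm nR^{-(t+1)}\Bigg).
\end{equation}
Define $\delta$ by $\sigma(t+1)/t=1+2\delta$. Then $\delta>0$ by~\eqref{eq:sigma}, and $R^{t+1}=(\gamma^{rt})^{1+2\delta}\geq n^{1+2\delta}$ by \Reg{t}. So the error in~\eqref{eq:truncation} is at most $n^{-2\delta}$. Since $\Xi_{Z,h}\geq1$, the additive error in Lemma~\ref{lem:reduction} amounts to a factor of $1\pm e^{-cn}$. The theorem follows, as $(1\pm e^{-cn})\exp(\pm n^{-2\delta})=1\pm n^{-\delta}$ for large $n$.
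\end{proof}

\section{Verification of zero-freeness}\label{sec:zerofree}

We split each polymer weight into two factors. The first bound in~\eqref{eq:weights} lets one of them absorb the power of $z$, and the second lets the other outweigh the number of polymers.

\begin{proof}[Proof of Lemma~\ref{lem:zerofree}]
Fix $z\in\mathbb C$ with $\abs z\leq R$ and put $a(S)\coloneqq w(S)z^{d(S)}$. By~\eqref{eq:weights}, every polymer $S$ has $w(S)^{1-\beta}\leq R^{-d(S)}$ and $w(S)^\beta\leq\gamma^{-\beta^2r\abs S}$. As $r$ is large and $\Delta=(k-1)r^2$, we obtain
\begin{equation}\label{eq:small}
\abs{a(S)}\leq\gamma^{-\beta^2r\abs S}\leq(2\Delta)^{-3\abs S}.
\end{equation}
For $U\subset Z$, let $Q(U)$ be the sum of $\prod_{S\in\mathcal S}a(S)$ over all compatible sets $\mathcal S$ of polymers contained in $U$. Since $Q(\emptyset)=1$ and $Q(Z)=p_Z(z)$, it is enough to show that
\begin{equation}\label{eq:induction}
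\abs{Q(U)}\geq\Big(1-\frac1{2\Delta}\Big)\abs{Q(U\setminus\{v\})}\qquad\text{for all $v\in U\subset Z$.}
\end{equation}
We use induction on $\abs U$, the case $U=\emptyset$ being vacuous. At most one polymer of a compatible set contains $v$, so
\[
Q(U)=Q(U\setminus\{v\})+\sum_{\substack{S\in\PM_{Z,h}\\v\in S\subset U}}a(S)\,Q(U\setminus S^+).
\]
By Lemma~\ref{lem:linked}(a), the set $U\setminus S^+$ arises from $U\setminus\{v\}$ by deleting at most $\Delta\abs S$ vertices. The induction hypothesis applies to each deletion, and $(1-\frac1{2\Delta})^\Delta\geq\frac12$ by Bernoulli's inequality. Hence $\abs{Q(U\setminus S^+)}\leq2^{\abs S}\abs{Q(U\setminus\{v\})}$. Together with Lemma~\ref{lem:linked}(b) and~\eqref{eq:small}, this yields
\[
\abs{Q(U)-Q(U\setminus\{v\})}
\leq\abs{Q(U\setminus\{v\})}\sum_{s\geq1}\Big(\frac{2\Delta^2}{(2\Delta)^3}\Big)^s
=\frac{\abs{Q(U\setminus\{v\})}}{4\Delta-1}
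\leq\frac{\abs{Q(U\setminus\{v\})}}{2\Delta},
\]
which implies~\eqref{eq:induction}.
\end{proof}

\section{Concluding remarks}

The relative error that the proof actually gives is $O(n\gamma^{-\sigma(t+1)r}+e^{-cn})$. This is $o(n\gamma^{-rt})$ whenever $r=o(n)$, which is the case under the hypotheses of Arras, Garbe, and Joos by~\cite[Lemma~3.1]{AGJ24}. We therefore also recover the sharper bounds in their concluding section.

They ask how far their hypotheses can be relaxed. Beyond what Theorem~\ref{thm:main} says, the condition $\mathrm{Exp}_1$ can be dropped altogether at the price of including more clusters. Suppose that \Reg{t}, \ExpL{\beta_0}, and \Def{b(n)} hold with $0<\beta_0<1$. Let $\tau\coloneqq\lfloor t/\beta_0\rfloor$ and assume that $r\leq\beta_0n/(\tau+1)$. Then \ExpM{\alpha,\tau+1} holds with $\alpha=1-\beta_0$, and we can choose $0<\beta\leq\beta_0$ so that $\sigma=\beta_0(1-\beta)>t/(\tau+1)$. With this in place of~\eqref{eq:sigma}, the proof goes through with $\tau$ replacing $t$ everywhere except in \Reg{t}, and the error in~\eqref{eq:truncation} is at most $n^{1-\sigma(\tau+1)/t}$. The formula of Theorem~\ref{thm:main} thus holds with the sum extended to all clusters of size at most $\tau$.

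For truncation at size $t$ itself, we do not know whether the range $\alpha<\frac1{t+1}$ is best possible.

\end{document}
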